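\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\cN}{\mathsf N}
\newcommand{\Mf}{\mathcal M\!f}
\newcommand{\MF}{\mathbf{Mf}}
\newcommand{\Hb}{\mathbf H}
\newcommand{\bx}{\mathbf x}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\wt}{wt}

\title{Marked families over arbitrary monomial ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

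\begin{document}

\begin{abstract}
For a monomial ideal $J$, let $\Mf(J)$ be the family of homogeneous ideals $I$ such that the terms outside $J$ form a basis of the quotient by $I$. Ceria, Mora and Roggero gave $\Mf(J)$ the structure of an affine scheme when $J$ is quasi stable. We show that, for every $J$, it is the spectrum of a finitely generated ring localized at a computable sequence. Conversely, every such spectrum is a closed subscheme of a marked scheme in four variables.

Membership in $\Mf(J)$ is undecidable for a fixed $J$ in three variables over $\QQ$, and it is undecidable in Krull dimension two over every field. In dimension at most one it is equivalent to the Skolem problem over $\QQ$ and decidable over finite fields. Finally, in at most three variables or in the absence of embedded primes, the marked scheme is of finite type exactly when $J$ is quasi stable for some order of the variables.
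\end{abstract}

\maketitle

\section{Introduction.}

Let $J$ be a monomial ideal in $P=A[x_1,\dots,x_n]$ and let $\cN(J)$ be the set of terms outside $J$. The \emph{marked family} $\Mf(J)$ consists of the homogeneous ideals $I$ with $P=I\oplus\langle\cN(J)\rangle$.

Extending \cite{CR,BCLR,LR}, Ceria, Mora and Roggero \cite{CMR} showed that for $J$ quasi stable this family is an affine scheme, with finitely many computable equations. For other ideals their criterion involves infinitely many reductions, and they leave open whether it can be used in computations \cite[end of \S5]{CMR}.

\medskip
\noindent{\bf Problem:} \emph{For an arbitrary monomial ideal $J$, is $\Mf(J)$ a scheme? Is it of finite type? Can one decide whether a given ideal belongs to it?}
\medskip

Later work on marked families keeps a finiteness hypothesis: quasi stable modules in \cite{ABRS}, and reduction structures with finitely many head terms in \cite{CMR2}. The closest paper is that of Bertone and Bovero \cite{BB}, who characterize homogeneous border bases on an arbitrary infinite order ideal. They expect that these bases can be parametrized and that, under suitable hypotheses, they form open subsets of Hilbert schemes \cite[\S7]{BB}.

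The answer to the first question is always positive. The marked functor is represented by a Noetherian affine scheme
\[
\MF_J=\Spec B_J[\Delta_d^{-1}: d\in\NN],
\]
where $B_J$ is a finitely generated ring and $(\Delta_d)$ is a computable sequence (Theorem \ref{rep}). This follows rather directly from \cite{CMR} and Gotzmann's theorem. Our main point is the converse, which shows that nothing better holds in general: \emph{the closed subschemes of marked schemes are exactly the spectra of finitely generated rings localized at computable sequences} (Corollary \ref{exact}). All of them occur for Cohen--Macaulay monomial ideals of curves in $\mathbb P^3$.

The answer to the third question is negative. \emph{There is a single monomial ideal $J\subset\QQ[x,y,z]$ for which membership in $\Mf(J)$ is undecidable} (Theorem \ref{three}). Over every field, membership is undecidable in four variables and Krull dimension two (Theorem \ref{four}).

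These ranges are as large as one can hope for. In dimension at most one, which covers all nonzero ideals in two variables, membership is decidable over finite fields. Over $\QQ$, membership in dimension at most one is equivalent to the Skolem problem for linear recurrences (Theorem \ref{skolem}), whose decidability is a long-standing open question \cite{LOW}.

As for the second question, $\MF_J$ is of finite type exactly when it is open in the Hilbert scheme, and we prove that this forces $\sqrt J$ to be prime (Theorem \ref{necessary}). If $n\le 3$, or if $J$ has no embedded primes, it happens exactly when $J$ is quasi stable for some order of the variables (Corollary \ref{iffqs}). This equivalence fails in general for every $n\ge4$ (Example \ref{counter}).

We do not classify the remaining ideals with $\MF_J$ of finite type, and we do not settle membership in three variables in positive characteristic.

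Section \ref{notation} fixes the notation and section \ref{schemes} constructs $\MF_J$. The converse is proved in section \ref{universality}. Sections \ref{membership} and \ref{finitetype} deal with membership and with finite type. Section \ref{history} records the origin of the tools.

\section{Notation.}\label{notation}

Rings are commutative and monomial ideals are proper. We write $P_A=A[x_1,\dots,x_n]$, $\mathfrak m=(x_1,\dots,x_n)$, and $\langle V\rangle$ for the $A$-span of $V$. The \emph{dimension} of a monomial ideal $J$ is the Krull dimension of $P_K/J$ for a field $K$. We put $h(d)=|\cN(J)_d|$. The \emph{marked functor} is
\[
\MF_J(A)=\{I\subset P_A\text{ homogeneous ideal}: P_A=I\oplus\langle \cN(J)\rangle\},
\]
and ring maps act by extension of ideals. We use the same symbol for a functor and for a scheme representing it.

Order the variables by $x_1<\dots<x_n$ and let $\min(\tau)$ be the least variable dividing a term $\tau$. The ideal $J$ is \emph{quasi stable} if, for all terms $\tau\in J$ and all $x_i>\min(\tau)$, some $x_i^t\tau/\min(\tau)$ lies in $J$. Its \emph{star set} is $\mathcal F(J)=\{\tau\in J:\tau/\min(\tau)\notin J\}$.

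\begin{theorem}[{\cite[\S\S4--6]{CMR}}]\label{cmr}
If $J$ is quasi stable, then $\mathcal F(J)$ is finite and $\MF_J$ is represented by $\Spec\ZZ[C]/(\mathcal R)$. Here $C$ is the set of coefficients of the generic polynomials $f_\tau\in\tau+\langle\cN(J)_{\deg\tau}\rangle$, $\tau\in\mathcal F(J)$. The finite computable set $\mathcal R$ consists of the coefficients of the reduced forms of the products $x_if_\tau$ with $x_i>\min(\tau)$.
\end{theorem}

Let $\Hb_J(A)$ be the set of homogeneous ideals $I\subset P_A$ such that $(P_A/I)_d$ is projective of rank $h(d)$ for all $d$. This functor is represented by a projective scheme over $\ZZ$ \cite{HS}, which we call the \emph{Hilbert scheme}.

Fix $r\ge1$ such that the lex-segment ideal with the Hilbert function of $J$ is generated in degrees $\le r$. Such an $r$ is computable from $J$. We use three classical facts.
\begin{itemize}
\item[(M)] If $K$ is a field, $d\ge r$ and $V\subset (P_K)_d$ has codimension $h(d)$, then $(P_K)_1V$ has codimension at most $h(d+1)$ (Macaulay, see \cite[\S4.2]{BH}).
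\item[(G)] Let $A$ be Noetherian and let $I\subset P_A$ be homogeneous and generated in degrees $\le r$. If $(P_A/I)_d$ is projective of rank $h(d)$ for $d=r,r+1$, then this holds for all $d\ge r$ \cite{Go}.
\item[(R)] If $K$ is a field, every $I\in\Hb_J(K)$ has regularity at most $r$ (Bigatti, Hulett, Pardue, see \cite{Pa}).
\end{itemize}

A sequence in $\ZZ[t_1,\dots,t_k]/\mathfrak a$ is \emph{computable} if an algorithm produces polynomials representing its elements.

\begin{definition}
Let $\phi$ be a Laurent polynomial. The \emph{Toeplitz operator} $T(\phi)$ sends a polynomial $g$ to the polynomial obtained from $\phi g$ by deleting the terms with a negative exponent. For a matrix of Laurent polynomials, $T$ is applied to each entry.
\end{definition}

Thus, if $\mu$ is a term and $f,g$ are polynomials, the part of $fg$ supported on multiples of $\mu$ is $\mu\,T(f/\mu)g$.

\section{Marked schemes without quasi stability.}\label{schemes}

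Put $s=r+n$. The ideal $J+\mathfrak m^{s+1}$ is quasi stable, so Theorem \ref{cmr} gives a ring $B_J=\ZZ[C]/(\mathcal R)$ representing its marked functor. Let $\mathcal I\subset P_{B_J}$ be generated by the part of degree $\le r$ of the universal ideal, and let $M=P_{B_J}/\mathcal I$.

\begin{lemma}\label{chart}
$\Spec B_J$ is the open subscheme of $\Hb_J$ where $\cN(J)_d$ is a basis of the quotient for all $d\le s$, and $\mathcal I$ is its universal ideal. Moreover $\bigwedge^{h(d)}M_d\cong B_J$ for every $d$.
\end{lemma}

\begin{proof}
Let $d\geq r$, and let $I\subset P_A$ be a homogeneous ideal whose quotient is projective of ranks $h(d),h(d+1)$ in degrees $d,d+1$. Then $I_d$ and $I_{d+1}$ are direct summands. By (M), the multiplication $(P_A)_1\otimes I_d\to I_{d+1}$ is onto over every residue field, so it is onto.

Hence $\mathcal I$ agrees with the universal ideal in degrees $\le s$, and (G) gives $\mathcal I\in\Hb_J(B_J)$. For the same reason every $I\in\Hb_J(A)$ is generated in degrees $\le r$. If $\cN(J)_d$ is a basis of $(P_A/I)_d$ for $d\le s$, then $I+\mathfrak m^{s+1}$ defines the unique map $B_J\to A$ along which $\mathcal I$ extends to $I$. These finitely many conditions on $I$ are open, and the first assertion follows.

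For $d\le s$ the module $M_d$ is free. For $d>s$ consider the degree $d$ part of the Koszul complex,
\[
0\to M_{d-n}\to M_{d-n+1}^{\,n}\to\dots\to M_{d-1}^{\,n}\to M_d\to0 .
\]
It consists of finitely generated projective modules, and by (R) it is exact over every residue field. So it is split exact. By induction $M_d$ is stably free, and its top exterior power is free.
\end{proof}

Let $\Delta_d\in B_J$ be the determinant of $\langle\cN(J)_d\rangle\to M_d$. By the lemma it is defined up to a unit.

\begin{theorem}\label{rep}
For every monomial ideal $J$, the functor $\MF_J$ is represented by the Noetherian affine scheme $\Spec B_J[\Delta_d^{-1}:d\in\NN]$, and the sequence $(\Delta_d)$ can be chosen computable. The inclusion $\MF_J\to\Hb_J$ induces isomorphisms on all local rings.
\end{theorem}

\begin{proof}
By Lemma \ref{chart}, an element of $\MF_J(A)$ is a map $B_J\to A$ such that $\cN(J)_d$ is a basis of $M_d\otimes A$ for all $d$. This means that all the $\Delta_d$ become units. The assertion on local rings holds for any localization.

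Finally, $(\Delta_d)$ is the zeroth Fitting ideal of $M_d/\langle\cN(J)_d\rangle$, which is generated by minors of an explicit matrix. Equality of ideals in $\ZZ[C]$ is decidable, so a single generator can be found by exhaustive search.
\end{proof}

\begin{corollary}\label{open}
The following are equivalent:
\begin{itemize}
\item[i)] $\MF_J$ is of finite type over $\ZZ$;
\item[ii)] $\MF_J\to\Hb_J$ is an open immersion;
\item[iii)] $\MF_J=\Spec B_J[\Delta_d^{-1}:d\le D]$ for some $D$.
\end{itemize}
\end{corollary}

\begin{proof}
The implications iii) $\Rightarrow$ ii) $\Rightarrow$ i) are clear. Under i), the ring $B_J[\Delta_d^{-1}:d\le D]$ surjects onto the coordinate ring of $\MF_J$ for some $D$. The kernel is finitely generated, and each generator is killed by a product of the $\Delta_d$. So it vanishes after enlarging $D$.
\end{proof}

\begin{example}
Let $J=(xy)\subset\CC[x,y]$. The ideal $(xy+ax^2+by^2)$ lies in $\Mf(J)$ if and only if all tridiagonal Toeplitz matrices with diagonals $a,1,b$ are invertible. So $\Mf(J)$ is the plane minus the infinitely many hyperbolas $4ab\cos^2(\pi\theta)=1$, where $\theta\in\QQ$ and $0<\theta<1/2$.
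\end{example}

\section{Register machines and universality.}\label{universality}

In this section $\Lambda=\ZZ[t_1,\dots,t_k]$, $R=\Lambda[x,y,z]$, $L=R[(xyz)^{-1}]$ and $\bx=(x,y,z)$. We first realize a computable sequence by the determinants of an operator on a free $R$-module. Then we turn the operator into an ideal.

Let $\mathcal A$ be the $\Lambda$-span of the operators $\bx^\alpha T(\bx^{-\beta})$ on $R$, where $\alpha,\beta\in\NN^3$ and $|\alpha|=|\beta|$. Such an operator multiplies the terms divisible by $\bx^\beta$ by $\bx^{\alpha-\beta}$ and kills all other terms. Hence $\mathcal A$ is closed under composition. It contains $T(\phi)$ for every $\phi\in L$ of degree $0$, and also the projections onto the terms in which a given variable has at least a given exponent.

For $N\gg0$, an operator $E\in\mathcal A$ acts on $(xyz)^NR$ as multiplication by an element $\sym(E)\in L$, its \emph{symbol}. The map $\sym$ is a ring homomorphism.

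\begin{definition}
A square matrix $\cM$ over $\mathcal A$, of size $\rho$, is \emph{admissible} if
\[
\sym(\cM)=\diag(1-\bx^{\delta_1},\dots,1-\bx^{\delta_\rho}),
\]
where no $\delta_i\in\ZZ^3$ has a zero coordinate. We write $\cM_d$ for its restriction to $R_d^\rho$.
\end{definition}

\begin{proposition}\label{machine}
From a computable sequence $(s_e)_{e\in\NN}$ in $\Lambda$ one can construct an admissible $\cM$ with the following property. Every $\det\cM_d$ is a product of elements of the sequence, and every $s_e$ occurs in one of these products.
\end{proposition}

\begin{proof}
\emph{Step 1: matrices.} Consider the finitely many linear maps of $\Lambda^3$ that send $(a_0,a_1,a_2)$ to
\[
(a_0,a_0,a_2),\qquad(a_0,t_ia_1,a_2),\qquad(a_0,a_1,a_2\pm a_1),\qquad(a_2,0,0).
\]
Write $1-s_e$ as a signed sum of terms. Starting from $(1,0,0)$, the maps of the first three kinds can accumulate this sum in the last coordinate. We then apply the last map. In this way we compute from $e$ a word in the maps whose product $M_e$ has image in the first axis and sends $(1,0,0)$ to $(1-s_e,0,0)$. Thus $\det(1-M_e)=s_e$.

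\emph{Step 2: a register machine.} A register machine has finitely many states and registers $r_1,\dots,r_l\in\NN$. Each state carries an instruction of one of two kinds: ``increase $r_i$ and go to $q'$'', or ``if $r_i>0$, decrease it and go to $q'$, otherwise go to $q''$''. These machines compute all computable functions \cite{Mi}.

So there is a machine, with a matrix $M_q$ attached to each state $q$, that behaves as follows. Started in its initial state with registers $(e,0,\dots,0)$, it halts with $r_1=e$, and the product of the matrices met on the way is $M_e$. Each $M_q$ is the identity or one of the maps above.

We modify this machine in two ways. We add a clock register, which is increased before every instruction. We also replace the halting state by a chain of states that empty all registers except $r_1$, one after another, and then return to the initial state $q_0$. The new states carry the identity matrix.

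Because of the clock, every cycle of configurations meets the chain. No cycle stays inside the chain. So every cycle runs through the whole chain and contains a configuration $(q_0;e,0,\dots,0)$. Hence there is exactly one cycle for each $e$, there are no other cycles, and the product of matrices along the $e$-th cycle is $M_e$.

\emph{Step 3: a walk on terms.} Choose distinct primes $p_1,\dots,p_l$ and put $p=2p_1\cdots p_l$. Let an integer $u\ge1$ encode the registers by its $p_i$-adic valuations. A step of the machine becomes $(q,u)\mapsto(q^+,\lambda u)$, where the state $q^+$ and the factor $\lambda\in\{1,p_i^{\pm1}\}$ depend only on $q$ and on $\varrho=u\bmod p$. The numbers $\lambda\varrho$ and $\lambda p$ are integers, and $\lambda p\ge2$. The graph of this map is a disjoint union of copies of the graph of configurations.

Introduce further states $(q,\varrho)$ for $0\le\varrho<p$. For a term $\tau=x^ay^bz^c$ define the following moves:
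\[
\begin{array}{lll}
1.& (q,\tau)\to(q,\ \tau\,x^{-p}yz^{p-1})&\text{if }a\ge p;\\
2.& (q,\tau)\to((q,a),\ \tau\,(x/z)^{\lambda a-a})&\text{if }a<p;\\
3.& ((q,\varrho),\tau)\to((q,\varrho),\ \tau\,x^{\lambda p}y^{-1}z^{1-\lambda p})&\text{if }b\ge1;\\
4.& ((q,\varrho),\tau)\to(q^+,\ \tau)&\text{if }b=0,\ a\ge1.
\end{array}
\]
Here $\lambda$ and $q^+$ are those determined by $(q,a)$ in move 2, and by $(q,\varrho)$ in moves 3 and 4. A move is omitted if it would make the exponent of $z$ negative. Move 4 has weight $M_q$, and the other moves have the identity as weight.

Let $\Theta$ be the weighted transition operator, acting on one copy of $R^3$ for each state, and put $\cM=1-\Theta$. Its entries lie in $\mathcal A$. Only moves 1 and 3 contribute to the symbol of $\Theta$, so $\cM$ is admissible.

At most one move starts from each pair (state, term). Therefore $\det\cM_d$ is the product, over the cycles of moves in degree $d$, of $\det(1-\text{weight of the cycle})$.

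Every cycle uses move 4, so it contains a pair $(q,x^uz^{d-u})$ with $u\ge1$. From this pair the moves lead to $(q^+,x^{\lambda u}z^{d-\lambda u})$, unless one of them is omitted. So every cycle of moves simulates a cycle of the machine and contributes some $s_e$. Conversely, a given cycle of the machine is simulated in all large degrees.
\end{proof}

\begin{lemma}\label{linear}
From an admissible $\cM$ one can construct integers $d_1,\dots,d_m\ge0$ and an $m\times m$ matrix $\Gamma$ over $L$, with $\Gamma_{ij}$ homogeneous of degree $d_j-d_i$, such that:
\begin{itemize}
\item[(a)] the determinant of $T(\Gamma)$ on $\bigoplus_iR_{d-d_i}$ is $\det\cM_d$ for every $d$;
\item[(b)] $\Gamma=\diag(g_1,\dots,g_m)U$ with $U\in GL_m(L)$, where $g_{i+1}$ divides $g_i$ in $L$ and each $g_i$ is a possibly empty product of binomials $1-\bx^\delta$, $\delta\ne0$.
\end{itemize}
\end{lemma}

\begin{proof}
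For $v\in\{x,y,z\}$ let $\phi_v=\prod_i(1-\bx^{\pm\delta_i})$, with the signs chosen so that $v$ has a negative exponent in each $\bx^{\pm\delta_i}$. The three elements $\phi_v$ differ by units of $L$. Put
\[
\Phi=\diag(\phi_x^{\rho-1},\dots,\phi_x,1),\qquad G=\Phi\sym(\cM)=\diag(g_1,\dots,g_\rho).
\]
Then $g_{i+1}\mid g_i\mid\phi_v^\rho$. The operator $T(\Phi)-1$ lowers the degree in $x$, so $T(\Phi)$ has determinant $1$ in each degree.

The operator $E=T(\Phi)\cM-T(G)$ has symbol zero and changes exponents by a bounded amount. So, for some $N$, no multiple of $(xyz)^N$ occurs in its image. Let $\Pi_v$ be the projection onto the terms divisible by $v^N$. Then $E=E_x+E_y+E_z$, where
\[
E_x=(1-\Pi_x)E,\qquad E_y=\Pi_x(1-\Pi_y)E,\qquad E_z=\Pi_x\Pi_y(1-\Pi_z)E .
\]
Each $E_v$ has symbol zero, and its image involves only terms of degree less than $N$ in $v$. These terms are fixed by $T(\psi_v)$, where
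\[
\psi_v=1-(1-\phi_v^\rho)^N\in\phi_v^\rho L .
\]
Hence $E=\sum_vT(\psi_v)E_v$.

Expand the entries of the $E_v$ as sums of operators $a\,\bx^\alpha T(\bx^{-\beta})$. To such a summand in position $(i,j)$ of $E_v$, attach a column with the single entry $a\psi_v\bx^\alpha$ in place $i$, and a row with the single entry $\bx^{-\beta}$ in place $j$. These columns and rows form matrices $b$ and $c$ over $L$ with
\[
E=T(b)T(c),\qquad bc=\sum_v\psi_v\sym(E_v)=0 .
\]
Moreover $G^{-1}b$ has entries in $L$. Define
\[
\Gamma=\begin{pmatrix}G&b\\-c&1\end{pmatrix}
=\begin{pmatrix}G&0\\0&1\end{pmatrix}
\begin{pmatrix}1&G^{-1}b\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-c&1\end{pmatrix}.
\]
Put $d_i=0$ for $i\le\rho$, and $d_i=|\alpha|$ for the index attached to a summand. The factorization gives (b), with $g_i=1$ for $i>\rho$. The Schur complement of the identity block in $T(\Gamma)$ is $T(G)+T(b)T(c)=T(\Phi)\cM$, which gives (a).
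\end{proof}

\begin{theorem}\label{universal}
From a computable sequence $(s_e)$ in $\Lambda$ one can construct a Cohen--Macaulay monomial ideal $J$ of dimension two in the variables $x,y,z,w$, and an ideal $I\in\Hb_J(\Lambda)$, such that for every $\Lambda$-algebra $A$
\[
IP_A\in\MF_J(A)\iff\text{every $s_e$ is a unit in $A$}.
\]
The resulting morphism $\Spec\Lambda[s_e^{-1}:e\in\NN]\to\MF_J$ is a closed immersion.
\end{theorem}

\begin{proof}
Take $\Gamma$ from Proposition \ref{machine} and Lemma \ref{linear}. For $l=1,\dots,k$ append to it the diagonal block
$\left(\begin{smallmatrix}1&t_ly/x\\0&1\end{smallmatrix}\right)$,
with $d_i=0$ for the new indices. This preserves (a) and (b). We still call the matrix $\Gamma$ and its size $m$.

Let $\Gamma'=\diag(x^{d_i})\Gamma$, and let $\Sigma$ be the shift $(a_1,\dots,a_m)\mapsto(0,a_1,\dots,a_{m-1})$. By (b), the columns of $\Gamma'$ span $\bigoplus g_iL$, and this module is stable under $\Sigma$. So $\Sigma\Gamma'=\Gamma'\Xi$ for a matrix $\Xi$ over $L$.

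Choose a positive power $\mu$ of $xyz$ that is divisible by all the $x^{d_i}$ and such that $\mu\Gamma'$ and $\mu\Xi$ have entries in $R$. Put
\begin{gather*}
W=w^{\deg\mu},\qquad \nu_i=\mu^{m+1-i}x^{d_i},\qquad f_j=\sum_{i=1}^m\nu_i\Gamma_{ij}W^{i-1},\\
J=(W^m,\ \nu_1,\ \nu_2W,\ \dots,\ \nu_mW^{m-1}),\qquad I=(W^m,f_1,\dots,f_m).
\end{gather*}
The polynomial $f_j$ is homogeneous, of the same degree as $\nu_jW^{j-1}$. We have $\nu_{i+1}\mid\nu_i$, and the relation $\Sigma\Gamma'=\Gamma'\Xi$ gives
\[
Wf_j\equiv\sum_l\mu\,\Xi_{lj}f_l\pmod{W^m}.
\]
Write $R_A=A[x,y,z]$. It follows that, modulo $W^m$,
\begin{equation}\label{layers}
JP_A=\bigoplus_{a<\deg\mu}w^a\bigoplus_iR_A\,\nu_iW^{i-1},\qquad
IP_A=\bigoplus_{a<\deg\mu}w^a\sum_jR_Af_j .
\end{equation}
In particular $P/J$ is a direct sum of modules $R/(\nu_i)$, so $J$ is Cohen--Macaulay of dimension two. By (b), $\det\Gamma\ne0$ over every residue field of $\Lambda$. So the $f_j$ are linearly independent over $K[x,y,z]$ for each such field $K$. Therefore $I\in\Hb_J(\Lambda)$.

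The projection onto $J$ along $\langle\cN(J)\rangle$ sends $\sum_ja_jf_j$ to $\sum_i(T(\Gamma)a)_i\,\nu_iW^{i-1}$. By \eqref{layers}, we have $IP_A\in\MF_J(A)$ if and only if $T(\Gamma)$ is invertible over $A$ in every degree. By (a) and Proposition \ref{machine}, this means that every $s_e$ is a unit in $A$.

Finally let $A=\Lambda[s_e^{-1}:e\in\NN]$, and let $A'\subset A$ be the image of the coordinate ring of $\MF_J$. We must show that $A'=A$. The ideal $IP_A$ is the extension of some $I'\in\MF_J(A')$, and $I'=IP_A\cap P_{A'}$ because $P_{A'}/I'$ is free.

The $l$-th appended block gives a generator
\[
f_j=\nu_jW^{j-1}+t_l\,(y/x)\nu_{j-1}W^{j-2},
\]
whose second term lies in $\cN(J)$. It is therefore the unique element of $IP_A$ in $\nu_jW^{j-1}+\langle\cN(J)\rangle$. So it belongs to $I'$, and $t_l\in A'$.

Thus $A'$ is a $\Lambda$-algebra and $IP_{A'}\subset I'$. The two quotients are projective of the same rank in each degree, so $IP_{A'}=I'$. By the first part every $s_e$ is a unit in $A'$, and $A'=A$.
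\end{proof}

\begin{corollary}\label{exact}
For a scheme $X$ the following are equivalent:
\begin{itemize}
\item[i)] $X$ is isomorphic to a closed subscheme of some $\MF_J$;
\item[ii)] the same holds with $J$ Cohen--Macaulay of dimension two in four variables;
\item[iii)] $X$ is the spectrum of a finitely generated ring localized at a computable sequence.
\end{itemize}
\end{corollary}

\begin{proof}
Theorem \ref{rep} gives i) $\Rightarrow$ iii). A ring as in iii) is a quotient of some $\Lambda[s_e^{-1}:e\in\NN]$, so Theorem \ref{universal} gives iii) $\Rightarrow$ ii). The remaining implication is trivial.
\end{proof}

For instance, the spectra of $\ZZ_{(p)}$ and of $\QQ(t_1,\dots,t_k)$ are closed subschemes of marked schemes.

\section{The membership problem.}\label{membership}

The \emph{membership problem} over a field $K$ takes as input $J$ and finitely many homogeneous generators of an ideal $I\subset P_K$. It asks whether $I\in\Mf(J)$.

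\begin{theorem}\label{four}
Over every field the membership problem is undecidable, even for $J$ Cohen--Macaulay of dimension two in four variables and for generators with integer coefficients.
\end{theorem}

\begin{proof}
Given a Turing machine, let $s_e=0$ if it halts within $e$ steps and $s_e=1$ otherwise. Apply Theorem \ref{universal} with $\Lambda=\ZZ$. Then $IP_K\in\Mf(J)$ if and only if the machine never halts.
\end{proof}

The \emph{Skolem problem} asks whether a given linear recurrence sequence has a zero term.

\begin{theorem}\label{skolem}
For ideals $J$ of dimension at most one, the membership problem is decidable over every finite field. Over $\QQ$ it is Turing equivalent to the Skolem problem for rational sequences.
\end{theorem}

\begin{proof}
We can test whether $I$ and $J$ have the same Hilbert function, so assume that they do. Let $a\geq1$ bound the exponents in the generators of $J$, and let $D=\max(r,na)$. The degrees below $D$ are checked directly.

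Since $J$ has dimension at most one, each $\tau\in\cN(J)_D$ has exactly one variable $x_\tau$ with exponent at least $a$. Moreover
\[
\cN(J)_{D+e}=\{x_\tau^e\tau:\tau\in\cN(J)_D\}\qquad(e\geq0).
\]
Choose a linear form $\ell$ that vanishes at no projective zero of $I$. If $K$ is finite, this may require a finite extension of $K$. By (R), multiplication by $\ell$ is an isomorphism $(P/I)_d\to(P/I)_{d+1}$ for $d\ge D$.

Let $X_\tau$ be the operator $\ell^{-1}x_\tau$ on $(P/I)_D$. Then $\cN(J)_{D+e}$ is a basis of $(P/I)_{D+e}$ if and only if the determinant of the vectors $X_\tau^e\tau$ is nonzero. Linear recurrence sequences are effectively closed under sums and products, so this determinant is such a sequence in $e$. This reduces membership to the Skolem problem. Over a finite field the sequence is eventually periodic with computable bounds, so membership is decidable.

Conversely, let $(u_d)$ be a rational linear recurrence sequence. We may assume $u_0\ne0$. After a change of basis, $u_d=u_0(X^d)_{11}$ for some $q\times q$ matrix $X$. Let $\chi=\det(y-xX)$. In $\QQ[x,y,e_1,\dots,e_q]$ put
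\begin{align*}
I&=(e_1,\dots,e_q)^2+(xy\chi)+\Bigl(ye_j-x\sum_iX_{ij}e_i:\ 1\le j\le q\Bigr),\\
J&=(e_1,\dots,e_q)^2+(xy^{q+1},\ xe_1,\ ye_2,\dots,ye_q).
\end{align*}
The ideal $J$ has dimension one, and both ideals are graded by the degree in the $e_i$. In $e$-degree zero the basis condition holds, since $xy^{q+1}$ is a leading term of $xy\chi$.

In $e$-degree one the generator $xy\chi$ is redundant, by the Cayley--Hamilton theorem. So in total degree $d+1$ the quotient has basis $x^de_1,\dots,x^de_q$, and $y^de_1=x^d\sum_i(X^d)_{i1}e_i$. The terms of $\cN(J)$ in these degrees are $y^de_1,x^de_2,\dots,x^de_q$. They form a basis if and only if $u_d\ne0$.
\end{proof}

We now pass from four variables to three, in characteristic zero. The proof of Theorem \ref{universal} used $w$ to store the state of the machine, so a different construction is needed. It rests on one integer sequence.

Fix $k\ge3$ and put $\sigma(u)=u-\lfloor u/k\rfloor$. Congruences for $u$ are taken modulo $k$. For $u\ge k-1$ define
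\[
c(u)=\begin{cases}0&\text{if }u\equiv-1,\\ c(\sigma(u))+1&\text{if }u\equiv0,\\ c(\sigma(u))&\text{otherwise.}\end{cases}
\]
This is well defined, since $k-1\le\sigma(u)<u$ for $u\ge k$. Note that $\sigma(u+1)=\sigma(u)$ if $u\equiv-1$, and $\sigma(u+1)=\sigma(u)+1$ otherwise. Put
\[
\mathbf c(u)=(c(u),c(u+1),\dots,c(u+k-2)).
\]

\begin{lemma}\label{windows}
Every vector $(\gamma_1,\dots,\gamma_{k-1})$ of positive integers equals $\mathbf c(u)$ for infinitely many $u$.
\end{lemma}

\begin{proof}
Write $\mathbf c(\sigma(u))=(a_1,\dots,a_{k-1})$. The definitions give
\[
\mathbf c(u)=\begin{cases}(a_1+1,a_2,\dots,a_{k-1})&\text{if }u\equiv0,\\ (0,a_1+1,a_2,\dots,a_{k-2})&\text{if }u\equiv-1.\end{cases}
\]
Suppose that the residues of $u,\sigma(u),\sigma^2(u),\dots$ begin with the word
\[
0^{\gamma_1-1},\ -1,\ 0^{\gamma_2-1},\ -1,\ \dots,\ 0^{\gamma_j-1},\ -1,
\]
where exponents denote repetition and $j\le k-1$. By induction on $j$, the vector $\mathbf c(u)$ begins with $(\gamma_1-1,\gamma_2,\dots,\gamma_j)$. Taking $j=k-1$ and one more initial zero gives the required vector.

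It remains to see that every finite word of residues occurs for infinitely many $u$. We have $\sigma(u+kv)=\sigma(u)+(k-1)v$. So adding $k^jv$ to $u$ preserves the first $j$ residues and adds $(k-1)^jv$ to $\sigma^j(u)$. As $k-1$ is invertible modulo $k$, the residues can be prescribed one at a time, and $u$ can be taken arbitrarily large.
\end{proof}

Fix also $m\ge2$, and let $P=\QQ[x,y,z]$ and $(X,Y,Z)=(x^m,y^m,z^m)$. Put
\[
f=(Y-Z)(Z^k-XY^{k-1}),\qquad\mu=YZ^k,\qquad T=T(f/\mu).
\]
Assign the weights $\wt(x)=k+1$, $\wt(y)=0$, $\wt(z)=1$. Since
\[
f/\mu=(1-Z/Y)(1-XY^{k-1}/Z^k),
\]
the operator $T-1$ strictly raises weights. So $T$ is invertible on each $P_d$. For a form $g$, let $\ell(g)$ be the class of $g(1,1,z)$ in $\QQ[z]/(z^{m-1})$.

\begin{lemma}\label{green}
For $0\le j\le m-2$ we have $\ell T^{-1}(x^ay^bz^j)=c(\lfloor b/m\rfloor+k)\,z^j$. If the exponent of $z$ in a term $\tau$ is $-1$ modulo $m$, then $\ell T^{-1}\tau=0$.
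\end{lemma}

\begin{proof}
The operator $T$ preserves exponents modulo $m$, which proves the second assertion. It commutes with multiplication by $x$. On polynomials in $x,Y,Z$ it also commutes with multiplication by $y^iz^j$ for $0\le i,j<m$. So it suffices to show that $T^{-1}Y^a$ takes the value $c(a+k)$ at $(X,Y,Z)=(1,1,0)$. We set $X=1$.

For $u=kt+\varrho$ with $0\le\varrho<k$, put $\theta_u=Z^u-Z^\varrho Y^{(k-1)t}$. This is a multiple of $Z^k-Y^{k-1}$, and none of its terms is divisible by $\mu$. Modulo $Y-Z$ it equals $Z^u-Z^{\sigma(u)}$. Hence, with $D_u=Z^{u+1}-Z^u$, the difference $\theta_{u+1}-\theta_u$ reduces modulo $Y-Z$ to $D_u$ if $u\equiv-1$, and to $D_u-D_{\sigma(u)}$ otherwise.

Let $u_j=\sigma^j(a+k)$, and let $l$ be the first index with $u_l\equiv-1$. Consider
\[
g=Y^{a+1}(Z^k-Y^{k-1})-\sum_{j=0}^l(\theta_{u_j+1}-\theta_{u_j}).
\]
It is divisible by $Z^k-Y^{k-1}$. Modulo $Y-Z$, both the first summand and the sum reduce to $D_{u_0}$. So $f$ divides $g$. The only term of $g$ divisible by $\mu$ is $\mu Y^a$, and therefore $T^{-1}Y^a=g/f$.

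Now evaluate at $(Y,Z)=(1,0)$. There $f=-1$. For $u\ge1$, the value of $\theta_u$ is $-1$ if $u\equiv0$ and $0$ otherwise. So $g$ takes the value
\[
-1+\#\{j\le l:u_j\equiv-1\}-\#\{j\le l:u_j\equiv0\}=-c(a+k).\qedhere
\]
\end{proof}

\begin{theorem}\label{three}
There are a monomial ideal $J\subset\QQ[x,y,z]$ and a computable sequence of homogeneous ideals $I_{(e)}$, given by generators, such that the set $\{e\in\NN:I_{(e)}\in\Mf(J)\}$ is undecidable.
\end{theorem}

\begin{proof}
\emph{Step 1: a determinant.} By the negative solution of Hilbert's tenth problem \cite{Ma}, there is an integer polynomial $F_0(t,y_1,\dots,y_q)$, $q\geq1$, for which it is undecidable, given $e\in\NN$, whether $F_0(e,\cdot)$ has a zero in $\ZZ^q$. Let $k=2q+1$ and
\[
F(t,c_1,\dots,c_{k-1})=F_0(t,c_1-c_2,\dots,c_{k-2}-c_{k-1}).
\]
By Lemma \ref{windows}, for any bound $u_0\geq k-1$,
\begin{equation}\label{h10}
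F_0(e,\cdot)\text{ has no zero in }\ZZ^q\iff F(e,\mathbf c(u))\ne0\text{ for all }u\ge u_0 .
\end{equation}
Every polynomial is the determinant of a matrix of affine linear forms \cite{Va}. So
\[
F(e,c_1,\dots,c_{k-1})=\det\Bigl(A_0+\sum_{i=1}^{k-1}c_iA_i\Bigr),
\]
where the $A_i$ are rational matrices of a size $m-1\ge1$ independent of $e$, and only $A_0$ depends on $e$. We index their rows by $j=0,\dots,m-2$ and their columns by $p=1,\dots,m-1$. We use the operator $T$ for these values of $k$ and $m$.

\emph{Step 2: the columns.} Put $C=m(k+1)^2$, $N=m^2C$ and $E=(k+1)N+C$. In $\QQ[x,z]$ define
\begin{align*}
v_p&=\sum_j(A_0)_{jp}\,x^Nz^j(1-z^m)+\sum_{i\ge1}\sum_j(A_i)_{jp}\,x^{N-mi-j}z^j,\\
\eta_p&=x^{N-C-pmC}\,z^{m-1+p(k+1)mC}.
\end{align*}
The following properties are immediate.
\begin{itemize}
\item The terms of the $v_p$ have weight between $E-2C$ and $E$, and degree less than $2m$ in $z$.
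\item The $\eta_p$ all have the same weight, which is less than $E-2C$. Their exponents of $z$ exceed $2m$ and are $-1$ modulo $m$.
\item For $p\ne p'$, the weight of $\operatorname{lcm}(\eta_p,\eta_{p'})$ exceeds $E$.
\end{itemize}

From now on $d\ge d_0$, where $d_0$ is a large constant depending only on $k$ and $m$. We regard a polynomial in $x,z$ of degree at most $d$ as an element of $P_d$, by homogenizing with $y$. With this convention $T(x^Nz^j)=x^Nz^j(1-z^m)$ for $j<m$. Lemma \ref{green} therefore gives
\begin{equation}\label{column}
\ell T^{-1}(\eta_p+v_p)=\sum_j\Bigl(A_0+\sum_{i\geq1}c(u+i-1)A_i\Bigr)_{jp}z^j,
\qquad u=\Bigl\lfloor\frac{d-N}m\Bigr\rfloor+k+1 .
\end{equation}

\emph{Step 3: two ideals at the point $[0:1:0]$.} Let $\mathfrak n\subset\QQ[x,z]$ be spanned by the terms of weight greater than $E$, and let $Q=\QQ[x,z]/\mathfrak n$. Then $(P/\mathfrak nP)_d=Q$, and $T$ induces an automorphism of $Q$ that does not depend on $d$. Let
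\[
g_p=T^{-1}(\eta_p+v_p)\in Q,
\]
and let $\mathfrak a$ be the ideal of $Q$ generated by the $g_p$. Put
\[
\mathfrak c'=\mathfrak n+(\eta_1,\dots,\eta_{m-1}),\qquad\mathfrak c=\mathfrak n+(x,z)(\eta_1,\dots,\eta_{m-1}).
\]

Each $g_p$ is $\eta_p$ plus terms of higher weight. So $\mathfrak a$ is spanned by the products $\tau g_p$ with $\tau$ a term and $\tau\eta_p\notin\mathfrak n$. By the third property these terms $\tau\eta_p$ are distinct, and they are all the terms of $\mathfrak c'$ outside $\mathfrak n$. Since $T(\tau g_p)$ is $\tau\eta_p$ plus terms of higher weight, we get
\[
Q=T(\mathfrak a)\oplus\langle\cN(\mathfrak c')\rangle .
\]
Now $\cN(\mathfrak c)=\cN(\mathfrak c')\sqcup\{\eta_1,\dots,\eta_{m-1}\}$ and $v_p\in\langle\cN(\mathfrak c')\rangle$. Therefore
\begin{equation}\label{kernel}
T^{-1}:\langle\cN(\mathfrak c)\rangle\to Q/\mathfrak a\ \text{ is onto, and the $\eta_p+v_p$ are a basis of its kernel.}
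\end{equation}

\emph{Step 4: conclusion.} Let $I'$ be the ideal spanned by the forms $g$ of degree at least $d_0$ such that $g(x,1,z)$ maps into $\mathfrak a$ and $\ell(g)=0$. Define
\[
I_{(e)}=fI',\qquad J=\mu\,(\mathfrak cP)_{\ge d_0}.
\]
The ideal $J$ does not depend on $e$, and generators of $I_{(e)}$ can be computed from $e$. The two conditions defining $I'$ are supported at the distinct points $[0:1:0]$ and $[1:1:0]$. So, for $d_0$ large,
\[
(P/I')_d=Q/\mathfrak a\ \oplus\ \QQ[z]/(z^{m-1}).
\]

Both $I_{(e)}$ and $J$ vanish in degrees below $d_0+\deg f$. The part of $fg$ supported on multiples of $\mu$ is $\mu Tg$. Hence $\cN(J)$ is a basis of $P/I_{(e)}$ in degree $d+\deg f$ if and only if $P_d=T(I'_d)\oplus\langle\cN(\mathfrak c)\rangle$. Equivalently, $T^{-1}:\langle\cN(\mathfrak c)\rangle\to(P/I')_d$ is bijective.

By \eqref{kernel}, this holds if and only if the vectors \eqref{column} form a basis of $\QQ[z]/(z^{m-1})$, that is, if and only if $F(e,\mathbf c(u))\ne0$. As $d$ runs over the integers $\ge d_0$, the number $u$ runs over all integers from some point on. By \eqref{h10}, we have $I_{(e)}\in\Mf(J)$ if and only if $F_0(e,\cdot)$ has no integer zero.
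\end{proof}

\section{Marked schemes of finite type.}\label{finitetype}

Let $x,y$ be two of the variables and let $\tau$ be a term in the others. We put $J_\tau=\{g\in\CC[x,y]:g\tau\in J\}$.

\begin{theorem}\label{necessary}
If $\MF_J$ is of finite type, then every nonzero $J_\tau$ contains a power of $x$ or a power of $y$. In particular $\sqrt J$ is prime.
\end{theorem}

\begin{proof}
Suppose that $J_\tau\ne0$ contains no such power. Then in large degrees it coincides with $(x^ay^b)$ for some $a,b\ge1$.

For $t\in\CC\setminus\{\pm1\}$ let $g_t$ be the substitution $x\mapsto x+ty$, $y\mapsto y+tx$. The ideals $g_tJ$ form a family in $\Hb_J$ passing through $J$. By Corollary \ref{open}, we have $g_tJ\in\Mf(J)$ for all but finitely many $t$. For these $t$, the grading by the other variables gives $g_tJ_\tau\in\Mf(J_\tau)$.

Let $D_e(t)$ be the determinant of $T\bigl((1+ty/x)^a(1+tx/y)^b\bigr)$ on $\CC[x,y]_{e-1}$. We have shown that, for all large $e$, the roots of $D_e$ lie in one finite set $\{\alpha_1,\dots,\alpha_q\}$.

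Gessel's identity \cite[Theorem 16]{Ge} expands this Toeplitz determinant in Schur polynomials. In its dual form it reads
\[
D_e(t)=\sum_{\lambda_1\le e}s_\lambda(1^a)\,s_\lambda(1^b)\,t^{2|\lambda|},
\]
where the sum is over partitions with parts at most $e$. So $D_e(0)=1$, and $D_{e+1}-D_e$ is a nonzero multiple of $t^{2e+2}$.

The logarithmic derivative of $D_{e+1}/D_e$ is therefore nonzero and vanishes to order at least $2e+1$ at $0$. But it has the form $\sum_in_i/(t-\alpha_i)$, whose numerator has degree less than $q$. This is impossible for large $e$.

Finally, if $\sqrt J$ is not prime, it has a squarefree minimal generator $xy\tau_0$. For $\tau$ a high power of $\tau_0$, the ideal $J_\tau$ is nonzero and, by minimality, contains no power of $x$ or of $y$.
\end{proof}

\begin{corollary}\label{iffqs}
Assume that $n\le3$, or that $J$ has dimension at most one, or that $J$ has no embedded primes. Then $\MF_J$ is of finite type if and only if $J$ is quasi stable for some order of the variables.
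\end{corollary}

\begin{proof}
One implication is Theorem \ref{cmr}. For the other we may assume that $J\ne0$. By Theorem \ref{necessary} we may also assume that $\sqrt J=(x_j,\dots,x_n)$. The condition defining quasi stability is then automatic for the variables $x_i$ with $i\ge j$. This settles the case $j\le2$, that is, dimension at most one.

If $J$ has no embedded primes, it is primary, and its minimal generators involve only $x_j,\dots,x_n$. Then $\tau/\min(\tau)\in J$ whenever $\tau\in J$ and $\min(\tau)<x_j$. So $J$ is quasi stable.

There remains the case $n=3$, $\sqrt J=(z)$. Let $i$ be minimal with $J_{z^i}\ne0$. By Theorem \ref{necessary}, after possibly exchanging $x$ and $y$, some $y^tz^i$ lies in $J$. Every term $\tau\in J$ is divisible by $z^i$, so $y^t\tau/x\in J$ whenever $x\mid\tau$. Hence $J$ is quasi stable for $x<y<z$.
\end{proof}

The hypotheses of the corollary cannot simply be dropped.

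\begin{example}\label{counter}
In a polynomial ring with $n\ge4$ variables, among them $x,y,z,w$, let
\[
J=(z^2,\ zw,\ zx,\ w^4,\ w^3y).
\]
This ideal is not quasi stable for any order of the variables. If $x<y$, the condition fails for the term $zx$ and the variable $y$. If $y<x$, it fails for the term $w^3y$ and the variable $x$.

Nevertheless $\MF_J=\Spec B_J$. Indeed, $\mathcal I$ contains, for each of the five generators $\tau$, a polynomial in $\tau+\langle\cN(J)_{\deg\tau}\rangle$. Give $z$ weight $5$, $w$ weight $2$, and all other variables weight $0$. Rewrite a term of $J$ by one of the first three polynomials if it is divisible by $z$, and by one of the last two otherwise.

Every term produced has smaller weight, with two exceptions. The factor $zx$ may be replaced by $zv$, where $v\notin\{x,z,w\}$. The factor $w^3y$ may be replaced by $w^3v$, where $v\notin\{y,z,w\}$. The first exception lowers the degree in $x$ and keeps the term divisible by $z$. The second lowers the degree in $y$ and keeps the term free of $z$.

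So the rewriting terminates and $\cN(J)_d$ spans $M_d$. As $M_d$ is projective of rank $h(d)$, every $\Delta_d$ is a unit.
\end{example}

\section{Historical notes.}\label{history}

Marked bases and marked schemes were introduced for strongly stable ideals in \cite{CR,BCLR} and described as functors in \cite{LR}. The star set and the quasi stable case are from \cite{CMR}.

The use of Gotzmann's theorem to reduce to finitely many degrees is well established. It appears in \cite{HS} for Hilbert schemes, and in \cite{MT,BB} for border bases on infinite order ideals. Theorem \ref{rep} combines it with \cite{CMR}.

The criteria of \cite{BB} do not conflict with section \ref{membership}. They start from a prebasis, which supplies one polynomial for each of the infinitely many border terms. The order ideal then spans the quotient from the outset, and only independence has to be tested. For an ideal given by finitely many generators, the Hilbert function is computable, and it is the spanning property that cannot be decided.

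The simulation of many registers by two counters is due to Minsky \cite{Mi}, and its arithmetic form by piecewise linear maps to Conway \cite{Co}. Enlarging a matrix to remove products, as in Lemma \ref{linear}, is Higman's linearization trick. Grabowski \cite{Gr} encoded machines in linear operators to prove undecidability results in group rings.

The way residues are prescribed in Lemma \ref{windows} is the argument of Terras \cite{Te} for the Collatz map. Reductions of Hilbert's tenth problem to sequences that count digits were used by Krenn and Shallit \cite{KS}.

\begin{thebibliography}{BCLR}

\bibitem[ABRS]{ABRS} M. Albert, C. Bertone, M. Roggero, W. M. Seiler, \emph{Computing Quot schemes via marked bases over quasi-stable modules}, arXiv:1511.03547.

\bibitem[BB]{BB} C. Bertone, S. Bovero, \emph{Homogeneous border bases on infinite order ideals}, arXiv:2603.06155.

\bibitem[BCLR]{BCLR} C. Bertone, F. Cioffi, P. Lella, M. Roggero, \emph{Upgraded methods for the effective computation of marked schemes on a strongly stable ideal}, J. Symbolic Comput. 50 (2013).

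\bibitem[BH]{BH} W. Bruns, J. Herzog, \emph{Cohen--Macaulay rings}, Cambridge University Press, 1993.

\bibitem[CMR]{CMR} M. Ceria, T. Mora, M. Roggero, \emph{Term-ordering free involutive bases}, J. Symbolic Comput. 68 (2015). Section numbers refer to the arXiv version of October 2013.

\bibitem[CMR2]{CMR2} M. Ceria, T. Mora, M. Roggero, \emph{A general framework for Noetherian well ordered polynomial reductions}, J. Symbolic Comput. 95 (2019), arXiv:1511.03234.

\bibitem[CR]{CR} F. Cioffi, M. Roggero, \emph{Flat families by strongly stable ideals and a generalization of Gr\"obner bases}, J. Symbolic Comput. 46 (2011).

\bibitem[Co]{Co} J. H. Conway, \emph{Unpredictable iterations}, Proc. Number Theory Conference, Boulder, 1972.

\bibitem[Ge]{Ge} I. M. Gessel, \emph{Symmetric functions and P-recursiveness}, J. Combin. Theory Ser. A 53 (1990).

\bibitem[Go]{Go} G. Gotzmann, \emph{Eine Bedingung f\"ur die Flachheit und das Hilbertpolynom eines graduierten Ringes}, Math. Z. 158 (1978).

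\bibitem[Gr]{Gr} \L. Grabowski, \emph{Vanishing of $\ell^2$-cohomology as a computational problem}, Bull. Lond. Math. Soc. 47 (2015).

\bibitem[HS]{HS} M. Haiman, B. Sturmfels, \emph{Multigraded Hilbert schemes}, J. Algebraic Geom. 13 (2004).

\bibitem[KS]{KS} D. Krenn, J. Shallit, \emph{Decidability and $k$-regular sequences}, Theoret. Comput. Sci. 907 (2022).

\bibitem[LR]{LR} P. Lella, M. Roggero, \emph{On the functoriality of marked families}, J. Commut. Algebra 8 (2016).

\bibitem[LOW]{LOW} F. Luca, J. Ouaknine, J. Worrell, \emph{Conjectural decidability of the Skolem problem}, arXiv:2607.15510.

\bibitem[Ma]{Ma} Yu. V. Matiyasevich, \emph{Hilbert's tenth problem}, MIT Press, 1993.

\bibitem[Mi]{Mi} M. L. Minsky, \emph{Computation: finite and infinite machines}, Prentice-Hall, 1967.

\bibitem[MT]{MT} B. Mourrain, P. Tr\'ebuchet, \emph{Border basis representation of a general quotient algebra}, Proc. ISSAC 2012.

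\bibitem[Pa]{Pa} K. Pardue, \emph{Deformation classes of graded modules and maximal Betti numbers}, Illinois J. Math. 40 (1996).

\bibitem[Te]{Te} R. Terras, \emph{A stopping time problem on the positive integers}, Acta Arith. 30 (1976).

\bibitem[Va]{Va} L. G. Valiant, \emph{Completeness classes in algebra}, Proc. STOC 1979.

\end{thebibliography}

\end{document}
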